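\documentclass{ws-procs9x6}

\begin{document}

\title{Higher Twist and the Gluon Spin Extracted\\
from Polarized DIS Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\abstracts{The error that neglected or mismodelled higher twist terms
cause in the polarized gluon density extracted from $g_1$ is calculated
in closed form. It has a tail $c/x$, so the error on the gluon spin
grows logarithmically as the data are extended to small $x$. The
coefficient $c$ depends only on the first moment of the higher twist
term and is obtained through NLO. Leading twist fits to $g_1$ or to
$g_1/F_1$ give $c=O(1/\alpha_s)$, and the customary term $h(x)/Q^2$
still leaves $c=O(1)$. A necessary and sufficient condition for $c=0$
is found, together with a modified ansatz which meets it.}

Inclusive polarized DIS constrains the gluon density $\Delta g$ mainly
through the $Q^2$ dependence of $g_1$. Much of the lever arm lies at a
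few GeV$^2$, where higher twist (HT) terms also depend strongly on
$Q^2$. A fit may therefore mistake one effect for the other. In this
paper the resulting error on $\Delta g$ is calculated analytically for
the methods of analysis in common use.

Two such methods were compared by Leader, Sidorov and
Stamenov~\cite{LSS04,LSS03}. They are based on
\begin{equation}
{g_1\over F_1}={(g_1)_{\rm LT}\over (F_1)_{\rm LT}}
+{h^{g_1/F_1}(x)\over Q^2},\qquad
g_1=(g_1)_{\rm LT}+{h(x)\over Q^2},
\label{methods}
\end{equation}
where LT denotes leading twist. These authors found $h^{g_1/F_1}$
compatible with zero and $h$ significant. They concluded that LT
suffices for the ratio, while a fit to $g_1$ without $h$ gives only
effective densities. Later fits showed that even the admissible sign of
$\Delta g$ depends on the treatment of HT~\cite{LSS06}. A
$Q^2$-independent $h(x)$ is still used in recent global
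analyses~\cite{JAM,reviews}. To our knowledge, the distortion of
$\Delta g$ has been studied only by comparing numerical fits.

Our argument starts from the well known fact that, in the
$\overline{\rm MS}$ scheme, the gluon decouples from the first moment
of $g_1$~\cite{anomaly}. Forte, Ball and Ridolfi~\cite{FBR} observed
that scaling violations therefore fix $\Delta G=\int_0^1\Delta g\,dx$
only by continuation from the other moments. We also use two familiar
tools: truncated moments~\cite{FM}, and $g_1$ and its slope as a basis
for evolution~\cite{BB}. What is new is the effect of a power
correction on this continuation. No fit to data is performed here.

We take $n_f$ massless flavours in the $\overline{\rm MS}$ scheme and
write
\[
L=\ln{Q^2\over Q_0^2},\quad a(L)={\alpha_s(Q^2)\over2\pi},\quad
a=a(0),\quad \kappa={1\over2}\sum_q e_q^2 .
\]
For three flavours $\kappa=1/3$. Mellin moments are
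$\hat f(N)=\int_0^1x^{N-1}f\,dx$. Since we study the systematic error,
the data are set equal to the true $g_1$. Let $w(x,L)$ be the power
correction they contain, including any target mass terms not already
subtracted, and let
\[
W(L)=\int_0^1 w(x,L)\,dx .
\]
Let $F(x,L)$ be the fitted minus the true $(g_1)_{\rm LT}$, and
$\phi(x,L)$ the fitted minus the true $\Delta g$. In LO, for any target,
\begin{equation}
\partial_LF=a(L)\,[\,P\otimes F+\kappa K\otimes\phi\,],
\label{evol}
\end{equation}
where
\[
P=C_F\Big[{1+z^2\over1-z}\Big]_+,\qquad K=2z-1,\qquad
\hat K={N-1\over N(N+1)} .
\]

We begin with a LO result which holds for {\it any} fit, whatever its
parametrization. Let $\varepsilon_i(x)$ be the fit minus the data at
two scales $L_1<L_2$, so that $F(x,L_i)=w(x,L_i)+\varepsilon_i(x)$. (If
the fit contains a power term, it is to be subtracted from $w$.) Let
$U_L=\exp[P\int_L^{L_2}a(L')dL']$ be the non-singlet evolution kernel.
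It is a probability measure on $(0,1]$, because $P$ is the plus
distribution of a positive function. Define
\[
\theta(y,L)=\int U_L(dz)\,\Big(1-{x_0\over yz}\Big)^2\,
\Theta(yz-x_0).
\]
This is a smooth cutoff. It lies between 0 and 1, vanishes for
$y\le x_0$, and tends to 1 as $x_0\to0$. The error on the truncated
gluon spin, integrated over the $Q^2$ interval, is
\[
G(x_0)=\int_{L_1}^{L_2}dL\,a(L)\int_{x_0}^1dy\,\theta(y,L)\,\phi(y,L).
\]
{\it It is given exactly by}
\begin{equation}
G(x_0)={2\over\kappa}\int_{x_0}^1dy\,\ln{y\over x_0}\,
\big[F(\cdot,L_2)-U_{L_1}\otimes F(\cdot,L_1)\big](y).
\label{identity}
\end{equation}
{\it If $w$ and the $\varepsilon_i$ are integrable, then as $x_0\to0$}
\begin{equation}
G(x_0)={2\over\kappa}\ln{1\over x_0}\,\Big[W(L_2)-W(L_1)
+\int_0^1(\varepsilon_2-\varepsilon_1)\,dx+o(1)\Big].
\label{log}
\end{equation}

To prove this, solve (\ref{evol}) for $F$. The square bracket in
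(\ref{identity}) is then
$\kappa\int_{L_1}^{L_2}dL\,a(L)\,U_L\otimes K\otimes\phi$. Integrate it
against $\ln(y/x_0)$ and use
\[
\int_v^1(2z-1)\ln(z/v)\,dz={\textstyle{1\over2}}(1-v)^2 .
\]
This gives (\ref{identity}). For integrable $f$, dominated convergence
shows that
$\int_{x_0}^1 f\ln(y/x_0)\,dy/\ln(1/x_0)\to\int_0^1f\,dy$. Since
$U_{L_1}$ preserves first moments, (\ref{log}) follows.

A fit thus has two options. Either it misses the data by
\[
\int_0^1(|\varepsilon_1|+|\varepsilon_2|)\,dx\ \ge\ |W(L_2)-W(L_1)|,
\]
or its error on the gluon spin grows like $\ln(1/x_0)$. Only $y>x_0$
enters (\ref{identity}). An integrable extrapolation of $\Delta g$
below the measured region therefore cannot reduce the error inside it.

Next we find the shape of the error, beyond LO and with HT terms
included in the fit. Take an isoscalar target and keep the non-singlet
densities at their true values. The fit adjusts the inputs
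$\Delta\Sigma$ and $\Delta g$ at $Q_0^2$, and a power term
$\sum_{j=1}^k u_j(L)h_j(x)$ with given $u_j$ and arbitrary $h_j$. The
LT fit has $k=0$. The second method in (\ref{methods}) has $k=1$ and
$u_1=1/Q^2$.

Let the fit reproduce the data at $k+2$ scales $L_i$, on which
$1,L,u_1,\dots,u_k$ are linearly independent. Any $f(L)$ can be
interpolated at these scales by a combination of these functions. We
denote the coefficient of $L$ in that combination by $\ell[f]$.

We assume that $\hat w(N,L_i)$ is analytic for ${\rm Re}\,N>\eta$, with
$0<\eta<1$. We also assume that it is $O(|N|^{-2-\delta})$, $\delta>0$,
in each closed half-plane inside this region. The usual forms
$x^{-\eta}(1-x)^\beta$ with $\beta>1$ qualify.

Write $\hat F=M_q\hat q+M_g\hat\phi$, where $q$ is $\kappa/n_f$ times
the shift of the input $\Delta\Sigma$, and $\phi=\phi(x,0)$ from now on.
The functions $M_{q,g}(N,L)$ are expanded in $a$ at fixed $L$. We need
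two properties of the expansion coefficients:

(i) Those of $M_q$ and of $NM_g$ are analytic for ${\rm Re}\,N>0$ and
grow at most like powers of $\ln|N|$. This holds for the calculated
kernels and coefficient functions through NNLO~\cite{NLO,NNLO}. At
higher orders it is the standard end-point behaviour, which we assume.

(ii) $M_g(1,L)=0$, because the only gauge invariant singlet axial
operator of twist two and spin one is the quark current~\cite{anomaly}.

Put $E(L)=M_q(1,L)$. This is the $Q^2$ dependence of the singlet
Ellis--Jaffe sum. {\it At every order in $a$ the fit is unique, the
shift of $\Delta\Sigma$ is integrable, and for any
$\eta'\in(\eta,1)$}
\begin{equation}
\phi(x)={c\over x}+O(x^{-\eta'}),\qquad
c={2\,\ell[W]\over\kappa a\,[\,1+(4+\pi^2)a\,]}+O(a).
\label{tail}
\end{equation}
{\it To all orders, $c$ depends on the HT only through $W$, and $c=0$
if and only if}
\begin{equation}
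W\in{\rm span}\{E,u_1,\dots,u_k\}\quad\mbox{\it at the scales }L_i.
\label{criterion}
\end{equation}
{\it To leading order in $a$, with $r(x)=\ell[w(x,\cdot)]$, the error at
all $x$ is}
\begin{equation}
\phi(x)={1\over\kappa a}\Big[-x\,r'(x)+2r(x)
+{2\over x}\int_x^1r(y)\,dy\Big].
\label{shape}
\end{equation}

For the proof, write $M_g=\kappa a\hat K\,Y(N,L)$. By (i) and (ii), the
coefficients of $Y$ are analytic for ${\rm Re}\,N>0$ and grow
logarithmically. Equation (\ref{evol}) gives $M_q=1+O(a)$ and
$Y=L+y_0(N)+O(a)$, where $y_0$ comes from the one-loop gluon
coefficient function. In terms of $r=\kappa aK\otimes\phi$, the
conditions on the fit are
\begin{equation}
M_q(N,L_i)\,\hat q+Y(N,L_i)\,\hat r+\sum_ju_j(L_i)\,\hat h_j
=\hat w(N,L_i).
\label{system}
\end{equation}
At $a=0$ the determinant of this system is $\det(1,L_i,u_j(L_i))$,
which is non-zero and independent of $N$. The inverse matrix is
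therefore a series in $a$ with analytic, logarithmically bounded
coefficients. So $\hat q$, $\hat r$ and $\hat h_j$ are unique, are
analytic for ${\rm Re}\,N>\eta$, and decay like $\hat w$ up to
logarithms. The gluon is
\begin{equation}
\hat\phi={\hat r\over\kappa a\hat K}
={\hat r\over\kappa a}\Big[N+2+{2\over N-1}\Big].
\label{pole}
\end{equation}
Its inverse Mellin integral converges absolutely. The contour must pass
to the right of $N=1$, since $\phi$ vanishes for $x>1$. Moving it to
${\rm Re}\,N=\eta'$ gives the first part of (\ref{tail}), with
$c=2\hat r(1)/\kappa a$.

At $N=1$ the system (\ref{system}) contains the HT only through $W$. By
uniqueness, $\hat r(1)=0$ is equivalent to (\ref{criterion}). At $a=0$
the solution is $r=\ell[w]$, and (\ref{pole}) becomes (\ref{shape}).

It remains to find the NLO factor in $c$, for which we need $M_g$ to
first order in $N-1$. Since the LO moment $\Delta\hat P_{gg}(1)$ is
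$\beta_0/2$, a unit gluon input evolves into $a/a(L)$ at $N=1$. Its
product with the gluon coefficient function is thus independent of $L$
up to $O(a^3)$. The quark singlet generated from it is
\[
(N-1)\,aL\,\big[\,n_f/2+aJ+O(a^2)\big],\qquad
J=\int_0^1\ln x\;\Delta P^{(1)}_{qg}(x)\,dx ,
\]
and this is multiplied by the quark coefficient $1-{3\over2}C_Fa$.
Hence
\begin{equation}
Y(1,L)={\rm const}+L\,\Big[1+a\Big({2J\over n_f}-{3\over2}C_F\Big)\Big]
+O(a^2),
\label{Y}
\end{equation}
while $E={\rm const}+O(a^2)$.

The two-loop kernel~\cite{NLO} is
$\Delta P^{(1)}_{qg}={1\over2}n_f(C_Fp_F+C_Ap_A)$. With $\bar x=1-x$
and $\zeta_2=\pi^2/6$,
\begin{eqnarray*}
p_F&=&(27x-22)-9\ln x+8\bar x\ln\bar x\\
&&+\,(2x-1)(2\ln^2\bar x-4\ln x\ln\bar x)+(2x-1)(\ln^2x-4\zeta_2),\\
p_A&=&(24-22x)-8\bar x\ln\bar x+2(1+8x)\ln x\\
&&-\,2(2x-1)(\ln^2\bar x-\zeta_2)+(2x+1)(2I_x-3\ln^2x).
\end{eqnarray*}
Here $I_1=0$ and $dI_x/dx=\bar x\ln x/[x(1+x)]$. Expanding $\ln\bar x$
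in powers of $x$, and integrating by parts in the last case, one finds
\begin{eqnarray*}
&&\int_0^1\bar x\ln x\ln\bar x\,dx=1-{\zeta_2\over2},\\
&&\int_0^1(2x-1)\ln^2x\ln\bar x\,dx
=-\int_0^1(2x-1)\ln x\ln^2\bar x\,dx={7\over4}-\zeta_2,\\
&&\int_0^1(2x+1)I_x\ln x\,dx=-{13\over8}-{\zeta_2\over2}.
\end{eqnarray*}
The five terms of each kernel then give, in order,
\begin{eqnarray*}
\int_0^1p_F\ln x\,dx&=&\textstyle{61\over4}-18+(8-4\zeta_2)
+(6\zeta_2-{21\over2})+({21\over4}-2\zeta_2)=0,\\
\int_0^1p_A\ln x\,dx&=&\textstyle-{37\over2}-(8-4\zeta_2)+8
+({7\over2}-\zeta_2)+(17-\zeta_2)=2+2\zeta_2 .
\end{eqnarray*}
Thus $J=C_An_f(1+\zeta_2)$, and the square bracket in (\ref{Y}) equals
$1+(4+\pi^2)a$. Applying $\ell$ to (\ref{system}) at $N=1$ completes
the proof of (\ref{tail}).

The last term of (\ref{shape}) shows that HT located at large $x$
distorts the gluon at all smaller $x$. The distortion does not fade at
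high $Q^2$: the LO evolution of the pole residue keeps $\alpha_s c$
constant. There is no such pole for the unpolarized gluon, since
$\hat P_{qg}\propto N^2+N+2$ has no zero with ${\rm Re}\,N>0$.

Real fits are overdetermined, and both their errors and their $Q^2$
coverage vary with $x$. We now show that the effect survives. Take data
on $[x_0,1]$ at any finite number of scales $L_i\ge0$, with square
integrable $w$ and bounded weights $\rho_i(x)\ge0$, and let
\[
\chi^2=\sum_i\int_{x_0}^1dx\,\rho_i(x)
\Big[F(x,L_i)+\sum_ju_j(L_i)h_j(x)-w(x,L_i)\Big]^2 .
\]
We require the Gram matrix of $1,L,u_1,\dots,u_k$ with weights
$\rho_i(x)$ to be positive definite, uniformly in $x$. Let $\ell_x[f]$
be the coefficient of $L$ in the weighted regression of $f$ on these
functions.

Use LO evolution and leave both the singlet and the non-singlet quark
inputs free. Collect their shifts, $r$ and the $h_j$ into a vector $p$.
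Minimize $\chi^2$ over a fixed, sufficiently large ball in
$L^2(x_0,1)$. We measure the gluon error by
\[
\bar\phi(x)=\int_x^1{dy\over y}\;2v(1-v)\;y\phi(y),\qquad v=x/y .
\]
This averages $y\phi(y)$ over $y$ of order $x$, with a positive weight
of total mass $(1-x)^2$. {\it For every $x\ge x_0$, as $a\to0$ at fixed
$L_i$ and $w$,}
\begin{equation}
a\,\bar\phi(x)\ \longrightarrow\ {2\over\kappa}\int_x^1
\ell_y[w(y,\cdot)]\,dy .
\label{lsq}
\end{equation}

Indeed, $\int_v^1K\,dz=v(1-v)$ gives
$a\bar\phi(x)=(2/\kappa)\int_x^1r\,dy$. It is therefore enough to show
that the fitted $r$ tends weakly to $\ell_x[w]$. Let $T_a$ be the linear
map from $p$ to the fitted function. Put $t=\int_0^La(L')dL'$, and let
$\lambda_\pm$ be the eigenvalues of the LO singlet matrix $\cal P$. The
Mellin multipliers of the two quark inputs and of $r$ in $T_a$ are
\[
(e^{t\cal P})_{qq},\qquad e^{t\hat P},\qquad
{1\over a}\int_0^te^{\tau\lambda_++(t-\tau)\lambda_-}\,d\tau .
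\]
On ${\rm Re}\,N=1/2$ the off-diagonal entries of $\cal P$ are bounded,
and the real parts of the diagonal entries are bounded above. The
multipliers are therefore uniformly bounded for small $a$. They tend
pointwise to $1$, $1$ and $L$. By Plancherel's theorem, $T_a$ and its
adjoint converge strongly to $T_0$ and its adjoint. The restriction to
$[x_0,1]$ is harmless, since a convolution involves only larger values
of $x$.

Minimizers $p_a$ exist by weak compactness of the ball. Let $p$ be a
weak limit point of them, and let $p_0$ be an unconstrained minimizer
of $\chi^2_0$, which we take the ball to contain. Along the
corresponding subsequence $T_ap_a$ tends weakly to $T_0p$, so
\[
\chi^2_0(p)\le\liminf\chi^2_a(p_a)\le\lim\chi^2_a(p_0)=\chi^2_0(p_0).
\]
Thus $p$ minimizes $\chi_0^2$. At $a=0$ the problem is the regression
at each $x$, whose slope is uniquely $\ell_x[w]$. This proves
(\ref{lsq}).

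We can now compare the methods. Consider first a LT fit to $g_1$ when
$w=h(x)/Q^2$. Here $\ell_x[1/Q^2]=-s(x)$ with $s(x)>0$, because a
decreasing function has negative covariance with $L$. To leading order,
\begin{equation}
\bar\phi(x)=-{2\over\kappa a}\int_x^1s(y)\,h(y)\,dy .
\label{LTfit}
\end{equation}
For two fixed scales $s$ is a constant and $c=-2sH/\kappa a$, where
$H=\int_0^1h\,dx$. For example, $h=4H(1-x)^3$ in (\ref{shape}) gives
$x\phi=c\,(1-4x^3+3x^4)$. The tail is then fully developed below
$x\simeq0.3$.

To see the size, take $Q^2=2$ and $10$ GeV$^2$, so that $s=0.25$
GeV$^{-2}$, and $\alpha_s=0.35$ at the lower scale. Each $0.01$ GeV$^2$
in $H$ then gives $c=-0.27$ in LO, and $c=-0.15$ with the large NLO
factor of (\ref{tail}). Each decade of $x$ adds $-0.6$ or $-0.35$,
respectively, to the fitted gluon spin. Even if the isoscalar $H$ is
compatible with zero, its uncertainty is amplified in the same way.

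For a LT fit to $g_1/F_1$, multiply the first equation of
(\ref{methods}) by $(F_1)_{\rm LT}$, which we take as known. Then
(\ref{LTfit}) holds with $h$ replaced by
$(F_1)_{\rm LT}\,h^{g_1/F_1}$. The enhancement by $1/\alpha_s$ is
unchanged. In the LO example above, $|c|<0.05$ requires
\[
|H_A|<0.002~{\rm GeV}^2,\qquad
H_A=\int_0^1(F_1)_{\rm LT}\,h^{g_1/F_1}\,dx .
\]

The non-singlet renormalon model illustrates that $H_A$ need not
vanish. Dasgupta and Webber~\cite{DW} found that the $1/Q^2$ terms of
$g_1$ and $F_1$ are convolutions of the LT functions with the same
kernel $C$. Their result gives $\hat C(1)=4/3$ and $\hat C(2)=5/3$. If
$g_1/F_1\propto x$, the relation $F_1h^{g_1/F_1}=h-(g_1/F_1)h^{F_1}$
gives $H_A/H=1-\hat C(2)/\hat C(1)=-1/4$. In this model the ratio
method reduces the tail by a factor of four but does not remove it.

Consider finally a fit which includes a free $h(x)/Q^2$. At leading
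logarithmic accuracy, the singlet twist-four operator contributes to
the first moment~\cite{SV}
\begin{equation}
W={H\over Q^2}\Big[{a(L)\over a}\Big]^b,\qquad
b={1\over\beta_0}\Big({32\over9}+{2n_f\over3}\Big).
\label{tw4}
\end{equation}
For this $W$, the quantity $\ell[W]$ has the sign of $H$ for every
choice of three scales, so it cannot vanish.

To see this, note that $\ell[e^{-\sigma L}]$ is a sum of three
exponentials in $\sigma$. It therefore has at most two real zeros,
counted with multiplicity, and these are $\sigma=0$ and $\sigma=1$. Its
derivative at $\sigma=0$ is $-\ell[L]=-1$, so it is positive for
$\sigma>1$. With $L_0=2/\beta_0a$ one has
\[
e^{-L}\Big[{a(L)\over a}\Big]^b={1\over\Gamma(b)}\int_0^\infty d\tau\,
\tau^{b-1}e^{-\tau}\,e^{-(1+\tau/L_0)L}.
\]
This is a positive mixture of exponentials with $\sigma>1$, which
proves the claim.

For scales close to $Q_0^2$, $\ell[f]$ tends to $f'(0)+f''(0)$.
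Equations (\ref{tail}) and (\ref{tw4}) then give
\begin{equation}
c={b\beta_0\over\kappa}\,{H\over Q_0^2}+O(a)
={50\over3}\,{H\over Q_0^2}+O(a)\qquad(n_f=3).
\label{additive}
\end{equation}
The customary ansatz thus gains only one power of $\alpha_s$. The $Q^2$
dependence of $h$ is small, but it leaves $c\simeq0.08$ per $0.01$
GeV$^2$ of $H$ at $Q_0^2=2$ GeV$^2$.

The criterion (\ref{criterion}) shows how to do better. Replace $1/Q^2$
in the ansatz by the $Q^2$ dependence of the {\it first moment} of the
HT, using one $u_j$ for each operator that contributes to it. Then
$c=0$ to all orders, even though the ansatz is wrong for the other
moments. The full twist-four evolution is not needed. If only the
one-loop exponent is used, that is $u=\alpha_s^b(Q^2)/Q^2$, the
remaining mismatch in the $L$ dependence is $O(a^2)$, and
$c=O(\alpha_s)$. These statements refer to a common set of scales at
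all $x$. When the coverage varies with $x$, the integral that must
vanish is the one in (\ref{lsq}).\\

In conclusion, the effective gluon density of a fit with incomplete
higher twist differs from the true one by the calculable function
(\ref{shape}), whose $1/x$ tail makes the error on $\Delta G$ unbounded.
In general neither the use of $g_1/F_1$ nor a $Q^2$-independent $h(x)$
removes the tail. It is absent precisely when the fit reproduces the
$Q^2$ dependence of the first moment of the higher twist. We do not
claim that published densities contain this tail. Rigid
parametrizations, positivity bounds or jet data can suppress it, and by
(\ref{log}) the mismatch then stays in the DIS residuals. Repeating a
global analysis with $u=\alpha_s^b(Q^2)/Q^2$ would show how much this
matters for the present data.

\begin{thebibliography}{99}

\bibitem{LSS04} E. Leader, A.V. Sidorov and D.B. Stamenov, {\it The
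Role of Higher Twist in Determining Polarized Parton Densities from DIS
data}, arXiv preprint (November 2004).

\bibitem{LSS03} E. Leader, A.V. Sidorov and D.B. Stamenov,
{\it Phys. Rev.} {\bf D67}, 074017 (2003).

\bibitem{LSS06} E. Leader, A.V. Sidorov and D.B. Stamenov,
hep-ph/0612360; arXiv:0806.2094.

\bibitem{JAM} C. Cocuzza, N.T. Hunt-Smith, W. Melnitchouk, N. Sato and
A.W. Thomas, arXiv:2506.13616.

\bibitem{reviews} For reviews see E.R. Nocera, arXiv:2607.24613;
W. Melnitchouk, arXiv:2609.19620.

\bibitem{anomaly} J. Kodaira, {\it Nucl. Phys.} {\bf B165}, 129 (1980);
R.L. Jaffe and A. Manohar, {\it Nucl. Phys.} {\bf B337}, 509 (1990).
For the constancy of $\alpha_s\Delta G$ see G. Altarelli and G.G. Ross,
{\it Phys. Lett.} {\bf B212}, 391 (1988).

\bibitem{FBR} S. Forte, R.D. Ball and G. Ridolfi, {\it Polarized
Partons at Next-to-Leading Order}, hep-ph/9608399.

\bibitem{FM} S. Forte and L. Magnea, {\it Phys. Lett.} {\bf B448}, 295
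(1999).

\bibitem{BB} J. Bl\"umlein and H. B\"ottcher, hep-ph/0203155, Sec.~3,
and references therein.

\bibitem{NLO} R. Mertig and W.L. van Neerven, {\it Z. Phys.} {\bf C70},
637 (1996); W. Vogelsang, hep-ph/9512218, Eq.~(28).

\bibitem{NNLO} E.B. Zijlstra and W.L. van Neerven, {\it Nucl. Phys.}
{\bf B417}, 61 (1994); S. Moch, J.A.M. Vermaseren and A. Vogt,
{\it Nucl. Phys.} {\bf B889}, 351 (2014).

\bibitem{DW} M. Dasgupta and B.R. Webber, hep-ph/9604388,
Eqs.~(4.5)--(4.8).

\bibitem{SV} E.V. Shuryak and A.I. Vainshtein, {\it Nucl. Phys.}
{\bf B201}, 141 (1982); H. Kawamura, hep-ph/9605466, Eqs.~(6) and (48).

\end{thebibliography}

\end{document}
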